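\documentclass[10pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{paralist}
\usepackage[text={6.5in,9.25in},centering]{geometry}
\usepackage[sort, numbers, compress]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\tilde{\varepsilon}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bphi}{\boldsymbol{\phi}}

\begin{document}

\title{A short proof of snaking for localized synchrony patterns\\ in bistable oscillator chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergland, Bramburger, and Sandstede showed that localized time-periodic states of a chain of bistable Ginzburg--Landau oscillators with weak dissipative coupling lie on a snaking branch. We give a short, self-contained proof of their theorem. When ratios of consecutive amplitudes are used as coordinates, the phase equations can be solved in closed form, and the amplitude equations are triangular at zero coupling. The branch is then obtained from the implicit function theorem and the level sets of a scalar function.
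\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

A chain of units that can each either rest or oscillate may support states in which one block of nodes oscillates at a common frequency while the others barely move. Such localized synchrony patterns were computed for self-excited mechanical oscillators in \cite{papangelo}. Their stationary counterparts in bistable lattices are known to snake: they lie on a curve that sweeps back and forth across the bistability region, and the pattern widens with each round trip \cite{BS1, BS2, TBS}. A survey can be found in \cite{BHL}.

Bergland, Bramburger, and Sandstede \cite[Theorem~2.1]{BBS} established snaking for time-periodic patterns of the dissipatively coupled chain
\begin{equation}\label{i:model}
\dot Z_n = \big(\lambda(|Z_n|,\mu)+\rmi\omega(|Z_n|,\mu,\eps)\big) Z_n + \eps (Z_{n+1}-2Z_n+Z_{n-1}), \qquad Z_n\in\C, \quad 0<\eps\ll1.
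\end{equation}
Theirs is the only proof we know of. It splits the chain into a core and a far field, makes a separate ansatz in each of three parameter regimes, and solves for the phases in each of them. A far-field lemma and the evaluation of two determinants are taken from the thesis \cite{bergland}. At each end of the bistability region, the equations are put into normal form and solved in two blow-up charts, which are then matched.

Much of this work is caused by the phases, which are undetermined when $\eps=0$ and singular at nodes of zero amplitude. We remove both degeneracies at the outset by using the ratios of consecutive amplitudes as coordinates. The proof then rests on three observations:
\begin{compactenum}[(1)]
\item The phases and the frequency are given by one explicit formula, which holds along the whole branch and stays smooth where amplitudes vanish.
\item The remaining equations are triangular at $\eps=0$. Every Jacobian we need is therefore triangular, and the far field requires no separate analysis.
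\item One rescaling suffices at each end of the bistability region. At both ends, the branch is a level set of a scalar function with a single nondegenerate maximum on each slice of constant $\mu$.
\end{compactenum}

Several ingredients are borrowed. Continuation from zero coupling is the anti-continuum method; see \cite{MA}. Summing phase equations along a chain is standard for phase oscillators \cite{EK}, corresponds to the density current of Schr\"odinger lattices \cite{penati}, and is used in \cite[\S3.5]{BBS} to prove a nonexistence result. Taking ratios is the classical Riccati substitution for three-term recurrences. The scaling exponents in (3), and the idea of solving for the rescaled coupling strength, come from the work on stationary patterns in \cite{BS2} and \cite[Lemma~3.1]{TBS}, and they appear in one of the two charts of \cite{BBS}. Our contribution is the reduction in (1)--(2) and the short proof it allows. No result from these papers is used.

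We state the theorem in \S\ref{s:2}, prove it in \S\ref{s:3}, and mention some open problems in \S\ref{s:4}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Results: Snaking of localized synchrony patterns}\label{s:2}

\subsection{The oscillator chain}\label{s:2.1}

Fix the number $N\geq2$ of nodes. Inserting $Z_n=r_n\rme^{\rmi(\rho t+\theta_n)}$ into \eqref{i:model} and writing $\phi_n=\theta_{n+1}-\theta_n$ leads to
\begin{equation}\label{e:main}
0 = \lambda(r_n,\mu) r_n + \rmi(\omega(r_n,\mu,\eps)-\rho) r_n + \eps \left( r_{n+1}\rme^{\rmi\phi_n} - 2r_n + r_{n-1}\rme^{-\rmi\phi_{n-1}}\right), \qquad 1\leq n\leq N.
\end{equation}
As in \cite{BBS}, we impose $(r_{N+1},\phi_N)=(r_N,0)$ at the right end and one of the conditions
\begin{equation}\label{e:bc}
(r_0,\phi_0)=(r_2,-\phi_1) \quad\mbox{(on-site)}, \qquad\qquad (r_0,\phi_0)=(r_1,0) \quad\mbox{(off-site)}
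\end{equation}
at the left end. The coupling term for $n=1$ is then $\eps\beta(r_2\rme^{\rmi\phi_1}-r_1)$, with $\beta=2$ in the on-site and $\beta=1$ in the off-site case. For given $\eps$, a \textbf{solution} is a point $(\br,\bphi,\rho,\mu)\in X\times[0,1]$, where $X=\R^N\times\R^{N-1}\times\R$, that satisfies these equations. A solution is \textbf{regular} if the derivative of \eqref{e:main} with respect to $(\br,\bphi,\rho,\mu)$ has full rank $2N$. A \textbf{generic fold} is a nondegenerate critical point of $\mu$ along a curve of regular solutions.

\subsection{The snaking theorem}\label{s:2.2}

\begin{hyp}\label{h:1}
The function $\lambda\colon\R^2\to\R$ is smooth and even in $r$, and it has the following properties.
\begin{compactenum}[(i)]
\item For $0<\mu<1$, it has exactly two positive zeros $r_-(\mu)<r_+(\mu)$. Moreover, $\lambda(0,\mu)<0$ and $\lambda_r(r_+(\mu),\mu)<0<\lambda_r(r_-(\mu),\mu)$.
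\item As $\mu\to0$, the zero $r_-(\mu)$ tends to $0$ in a generic subcritical pitchfork bifurcation: $\lambda(0,0)=0$, and the numbers $a_0:=-\lambda_\mu(0,0)$ and $b_0:=\frac12\lambda_{rr}(0,0)$ are positive.
\item As $\mu\to1$, both zeros tend to $1$ in a generic saddle-node bifurcation: $\lambda(1,1)=\lambda_r(1,1)=0$, and the numbers $a_1:=-\lambda_\mu(1,1)$ and $b_1:=-\frac12\lambda_{rr}(1,1)$ are positive.
\item The states not involved in these bifurcations stay hyperbolic: $\lambda(0,1)<0$, and $r_+(\mu)\to A>0$ as $\mu\to0$ with $\lambda_r(A,0)<0$.
\end{compactenum}
\end{hyp}

\begin{hyp}\label{h:2}
We have $\omega(r,\mu,\eps)=\omega_0(\mu)+\eps^2\omega_2(r,\mu,\eps)$ with smooth $\omega_0\colon\R\to\R$ and $\omega_2\colon\R^3\to\R$.
\end{hyp}

These are the hypotheses of \cite{BBS}, with the genericity conditions written out. Item (iv) is tacit there: \cite[\S3.3]{BBS} divides by $\lambda(0,1)$, and \cite[\S3.4]{BBS} inverts $\lambda_r(r_+(0),0)$.\footnote{It cannot simply be omitted. Let $\lambda(r,\mu)=\mu-1$ for $|r|\leq\frac12$ and $\mu$ near $1$, and take $N=2$, $\omega=0$, and off-site conditions. A solution with $r_1=1$ and with $r_2$, $\phi_1$, $1-\mu$ small would satisfy $\phi_1=0$ and $\lambda(1,\mu)=\eps(1-r_2)=(1-\mu)r_2$. This forces $r_2$ to be close to $a_1$, so no branch passes from $r_1<1$ to $r_1>1$ near $\mu=1$ with $r_2$ arbitrarily small.}

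For $1\leq k\leq N$ and $0\leq\mu\leq1$, consider the solutions
\[
p^{k,\pm}(\mu) := \Big( \big(\underbrace{r_+(\mu),\ldots,r_+(\mu)}_{k-1},r_\pm(\mu),0,\ldots,0\big), \boldsymbol{0}, \omega_0(\mu), \mu \Big)
\]
of the uncoupled system. We call the $2N-1$ curves $p^{1,-},p^{1,+},p^{2,-},\ldots,p^{N-1,+},p^{N,-}$ the \textbf{legs}. Consecutive legs meet at the $2N-2$ \textbf{corners}
\[
p^{k,-}(1)=p^{k,+}(1) \quad (1\leq k\leq N-1), \qquad\qquad p^{k-1,+}(0)=p^{k,-}(0) \quad (2\leq k\leq N).
\]
Let $\Gamma_0^\delta$ be the arc that follows the legs in this order from $p^{1,-}(\delta)$ to $p^{N,-}(1-\delta)$.

\begin{thm}[{Snaking for dissipative coupling \cite[Theorem~2.1]{BBS}}]\label{t:1}
Assume Hypotheses~\ref{h:1} and~\ref{h:2}, and fix $0<\delta<1$ and either condition in \eqref{e:bc}. For every sufficiently small $\delta_*>0$, there is an $\eps_*>0$ such that the following holds for $0<\eps<\eps_*$. Here $\mathcal{U}$ is the open $\delta_*$-neighborhood of $\Gamma_0^\delta$ in $X\times[0,1]$, and $I:=[\delta_*,1-\delta_*]$.
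\begin{compactenum}[(i)]
\item The set $\mathcal{U}$ contains a smooth embedded arc $\Gamma_\eps^\delta$ of regular solutions. This arc depends smoothly on $\eps$ and converges to $\Gamma_0^\delta$ in $C^0$ (that is, uniformly after reparametrization) as $\eps\to0$.
\item The part of $\Gamma_\eps^\delta$ with $\mu\in I$ consists of $2N-1$ graphs over $\mu$, which converge to the legs in $C^m$ for every $m$.
\item The rest of $\Gamma_\eps^\delta$ consists of $2N-2$ arcs, one near each corner. Each contains exactly one fold, and this fold is generic.
\item The branch is unique: every connected set of solutions in $\mathcal{U}$ that has a point with $\mu\in I$ is contained in the arc $\Gamma_\eps$ obtained from $\Gamma_\eps^\delta$ by continuing its first and last graph over all of $I$.
\end{compactenum}
\end{thm}

The two choices in \eqref{e:bc} give the on-site and the off-site branch of \cite{BBS}. Statement (iv) spells out what uniqueness means. The continuation is needed because $\mathcal{U}$ reaches past the ends of $\Gamma_0^\delta$, and the condition $\mu\in I$ is needed because other branches enter $\mathcal{U}$ near the corners. For instance, if $N\geq3$ and $\mu$ is close to $1$, the pattern $\br=(r_-,r_+,0,\ldots,0)$ lies in $\mathcal{U}$, and it persists by the proof of Lemma~\ref{l:legs} below.

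%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Dissipative coupling: proof of the snaking theorem}\label{s:3}

We eliminate the phases in \S\ref{s:3.1}, continue the legs in \S\ref{s:3.2}, resolve the corners in \S\ref{s:3.3}, and assemble the branch in \S\ref{s:3.4}.

\subsection{Preparations: eliminating the phases}\label{s:3.1}

Suppose for now that $\eps>0$, that all $r_n$ are nonzero, and that $|\phi_n|<\frac\pi2$. Introduce the coordinates
\[
u_1:=r_1, \qquad u_n:=\frac{r_n}{r_{n-1}} \quad (2\leq n\leq N+1), \qquad\mbox{so that}\qquad r_n=u_1\cdots u_n \quad\mbox{and}\quad u_{N+1}=1,
\]
and write
\begin{equation}\label{e:subst}
\rho=\omega_0(\mu)+\eps^2\Omega, \qquad \phi_n=\arcsin(\eps s_n), \qquad w_n:=\omega_2(r_n,\mu,\eps).
\end{equation}
Divide the imaginary part of \eqref{e:main} by $\eps^2r_1$ for $n=1$ and by $\eps^2r_{n-1}$ for $n\geq2$. The result is the linear system
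\begin{equation}\label{e:lin}
\Omega=w_1+\beta u_2s_1, \qquad s_{n-1}=u_n(w_n-\Omega+u_{n+1}s_n) \quad (2\leq n\leq N), \qquad s_N=0
\end{equation}
for $(s_1,\ldots,s_{N-1},\Omega)$. Running the recursion downward from $n=N$ and inserting $s_1$ into the first equation gives its unique solution
\begin{equation}\label{e:phases}
s_{n-1}=u_n\sum_{j=n}^N(u_{n+1}\cdots u_j)^2(w_j-\Omega), \qquad
\Omega=\frac{w_1+\beta\sum_{j=2}^N(u_2\cdots u_j)^2w_j}{1+\beta\sum_{j=2}^N(u_2\cdots u_j)^2},
\end{equation}
where empty products equal $1$. The real part of \eqref{e:main}, divided by $r_{n-1}$ when $n\geq2$, becomes
\begin{equation}\label{e:F}
0=F_n:=u_n\lambda(r_n,\mu)+\eps h_n, \qquad
h_n:=\begin{cases}
\beta u_1(u_2\cos\phi_1-1) & n=1 \\
u_nu_{n+1}\cos\phi_n-2u_n+\cos\phi_{n-1} & 2\leq n\leq N.
\end{cases}
\end{equation}

The point of these coordinates is that, with $r_n=u_1\cdots u_n$, the expressions \eqref{e:phases} are smooth for \emph{all} $(\bu,\mu,\eps)$, including points where some $u_n$ or $\eps$ vanish. From now on, $(\bu,\mu)$ ranges over a fixed large open ball, and $|\eps|$ is so small that $|\eps s_n|<1$ there. Then \eqref{e:subst}, \eqref{e:phases}, and \eqref{e:F} define smooth maps
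\[
\Psi(\bu,\mu,\eps):=(\br,\bphi,\rho,\mu) \qquad\mbox{and}\qquad F(\bu,\mu,\eps):=(F_1,\ldots,F_N),
\]
and we have $\bphi=\boldsymbol{0}$ and $\rho=\omega_0(\mu)$ when $\eps=0$.

\begin{lem}\label{l:red}
For $\eps>0$, the map $\Psi(\cdot,\cdot,\eps)$ is a bijection from the zeros of $F$ with $u_1\neq0$ onto the solutions with nonzero amplitudes, $|\phi_n|<\frac\pi2$, and $(\bu,\mu)$ in the ball. Such a solution is regular if $D_{(\bu,\mu)}F$ has rank $N$.
\end{lem}

\begin{proof}
If $u_n=0$ for some $n\geq2$, then $F_n=\eps\cos\phi_{n-1}\neq0$. Hence all $r_n$ are nonzero at a zero of $F$ with $u_1\neq0$. The derivation above is then reversible: it consists of a smooth invertible change of unknowns, division by nonzero factors, and the solution of the invertible linear system \eqref{e:lin}.
\end{proof}

\subsection{Analysis away from $\mu=0$ and $\mu=1$}\label{s:3.2}

Represent the leg $p^{k,\pm}(\mu)$ by the vector $\bu^{k,\pm}(\mu)$ whose first $k$ entries are defined from the amplitudes as above and whose other entries are zero. Then $F(\bu^{k,\pm}(\mu),\mu,0)=0$ and $\Psi(\bu^{k,\pm}(\mu),\mu,0)=p^{k,\pm}(\mu)$.

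\begin{lem}\label{l:legs}
Let $K\subset(0,1)$ be a compact interval. For $\mu\in K$ and small $|\eps|$, the map $F$ has exactly one zero $\bu^{k,\pm}(\mu,\eps)$ within a fixed small distance of $\bu^{k,\pm}(\mu)$. This zero is smooth in $(\mu,\eps)$, and $D_{\bu}F$ is invertible there.
\end{lem}

\begin{proof}
At $\eps=0$, the function $F_n=u_n\lambda(u_1\cdots u_n,\mu)$ involves only $u_1,\ldots,u_n$. So $D_{\bu}F$ is lower triangular with diagonal entries $\lambda(r_n,\mu)+r_n\lambda_r(r_n,\mu)$. These are nonzero for $r_n\in\{0,r_\pm(\mu)\}$ by Hypothesis~\ref{h:1}(i), and the implicit function theorem applies uniformly on $K$.
\end{proof}

We call $\mu\mapsto\Psi(\bu^{k,\pm}(\mu,\eps),\mu,\eps)$ the \textbf{continued legs}. For $\eps>0$, they consist of regular solutions. Since they are smooth in $(\mu,\eps)$ up to $\eps=0$, they converge to the legs in $C^m(K)$ for every $m$.

\subsection{Analysis near the fold and Hopf bifurcations}\label{s:3.3}

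By Taylor's theorem, there are smooth functions $\Lambda_0$ and $\Lambda_1$ such that
\[
\begin{array}{rclcrcl}
\lambda(\nu\xi,\nu^2) & = & \nu^2\Lambda_0(\xi,\nu), & \qquad & \Lambda_0(\xi,0) & = & b_0\xi^2-a_0, \\
\lambda(1+\nu\xi,1-\nu^2) & = & \nu^2\Lambda_1(\xi,\nu), & & \Lambda_1(\xi,0) & = & a_1-b_1\xi^2.
\end{array}
\]
With $c_j:=\sqrt{a_j/b_j}$, it follows that, as $\nu\downarrow0$,
\begin{equation}\label{e:roots}
r_-(\nu^2)=c_0\nu+\mathcal{O}(\nu^2), \qquad r_+(\nu^2)=A+\mathcal{O}(\nu^2), \qquad r_\pm(1-\nu^2)=1\pm c_1\nu+\mathcal{O}(\nu^2).
\end{equation}

\begin{lem}\label{l:corner}
Fix a corner with parameter value $\bar\mu\in\{0,1\}$, and let $\nu:=|\mu-\bar\mu|^{1/2}$. For each sufficiently small $\nu_0>0$ and then all sufficiently small $\eps>0$, there is a smooth embedded arc of regular solutions that depends smoothly on $\eps$ and has the following properties.
\begin{compactenum}[(i)]
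\item It consists of two graphs over an interval $\nu_\eps\leq\nu\leq\nu_0$, which meet in a generic fold at $\nu=\nu_\eps>0$.
\item Each of its points is within $C\nu$ of the corner, where $C$ is independent of $\eps$ and $\nu_0$.
\item For each $\eta\in(0,\nu_0)$ and all sufficiently small $\eps$, the two graphs coincide over $[\eta,\nu_0]$ with the continuations of the two legs that meet at the corner.
\end{compactenum}
\end{lem}

\begin{proof}
We rescale node $k$ by a coordinate $y$, write $\eps=\nu^q\teps$, and solve for $\teps$ and the other nodes in terms of $(y,\nu)$.

\medskip\noindent\textbf{The corner $p^{k,\pm}(1)$.} Take $q=2$ and set
\[
\mu=1-\nu^2, \qquad \eps=\nu^2\teps, \qquad r_n=1+\nu y_n \quad (n\leq k), \qquad y:=y_k.
\]
After $F_1,\ldots,F_k$ are divided by $\nu^2$, the system is still smooth. At $\nu=0$, we have $u_1=\cdots=u_k=1$ and $\bphi=\boldsymbol{0}$, so that $h_n=0$ for $n<k$, and the system reads
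\[
\begin{array}{ll}
0=a_1-b_1y_n^2 & n<k \\
0=u_n\lambda(u_{k+1}\cdots u_n,1) & n>k \\
0=a_1-b_1y^2-\beta_k(1-u_{k+1})\teps \qquad & n=k,
\end{array}
\]
where $\beta_1:=\beta$ and $\beta_k:=1$ for $k\geq2$. For each $y$, it has the solution
\[
y_n=c_1 \quad (n<k), \qquad u_n=0 \quad (n>k), \qquad \teps=E_0(y):=(a_1-b_1y^2)/\beta_k.
\]
The Jacobian in these $N$ unknowns, in the order listed, is lower triangular with diagonal entries $-2b_1c_1$, $\lambda(0,1)$, and $-\beta_k$. Put $y_\pm:=\pm c_1$.

\medskip\noindent\textbf{The corner $p^{k,-}(0)$.} Take $q=3$ and set
\[
\mu=\nu^2, \qquad \eps=\nu^3\teps, \qquad u_k=\nu y.
\]
After $F_k$ is divided by $\nu^3$ and $F_{k+1},\ldots,F_N$ are divided by $\nu^2$, the system is again smooth. At $\nu=0$, we have $h_k=1$, and the system reads
\[
\begin{array}{ll}
0=u_n\lambda(u_1\cdots u_n,0) & n<k \\
0=u_n\Lambda_0(r_{k-1}y\,u_{k+1}\cdots u_n,0) \qquad & n>k \\
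0=y\Lambda_0(r_{k-1}y,0)+\teps & n=k.
\end{array}
\]
For each $y$, it has the solution
\[
(u_1,\ldots,u_{k-1})=(A,1,\ldots,1), \qquad u_n=0 \quad (n>k), \qquad \teps=E_0(y):=a_0y-b_0A^2y^3.
\]
The Jacobian is again lower triangular, now with diagonal entries $A\lambda_r(A,0)$, $-a_0$, and $1$. Put $y_-:=0$ and $y_+:=c_0/A$.

\medskip\noindent\textbf{The branch as a level set.} From here on, the two cases are identical. Choose a compact interval $J$ slightly larger than $[y_-,y_+]$ on both sides. Then $E_0$ is negative at the ends of $J$ and has exactly one critical point in $J$, a positive nondegenerate maximum. Both Jacobians are invertible, so the implicit function theorem continues the solutions above to a smooth surface parametrized by $(y,\nu)\in J\times[0,\nu_0]$. This surface contains all zeros with $(y,\nu)$ in this range that lie within a fixed distance of the solutions at $\nu=0$. On it,
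\begin{equation}\label{e:level}
\eps=\nu^qE(y,\nu), \qquad E(y,0)=E_0(y)
\end{equation}
for a smooth function $E$. Our arc is the image under $\Psi$ of the level set \eqref{e:level}. As a function of $(y,\nu)$, the map $\Psi$ is smooth and equals the corner at $\nu=0$, which gives (ii).

For small $\nu_0$, each function $E(\cdot,\nu)$ shares the properties of $E_0$ just listed. Its maximal value $M(\nu)>0$ is smooth in $\nu$, so we may assume that $(\nu^qM)'=\nu^{q-1}(qM+\nu M')>0$ on $(0,\nu_0]$. For small $\eps>0$, there is thus a unique $\nu_\eps\in(0,\nu_0)$ with $\nu_\eps^qM(\nu_\eps)=\eps$. Equation \eqref{e:level} has no root $y\in J$ for $\nu<\nu_\eps$, one root for $\nu=\nu_\eps$, and exactly two roots, both simple, for $\nu>\nu_\eps$. At the root with $\nu=\nu_\eps$, we have
\[
E_y=0, \qquad E_{yy}<0, \qquad \partial_\nu(\nu^qE)=(\nu^qM)'>0.
\]
Near this point, the level set is therefore a graph $\nu=\nu(y)$ with a nondegenerate minimum. So the level set is a smooth arc made of two graphs over $[\nu_\eps,\nu_0]$, and $\mu$ has exactly one critical point on it, which is nondegenerate.

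We have also seen that $\nu^qE$ has no critical point on the level set, so the arc depends smoothly on $\eps$. Since the rescalings are invertible for $\nu>0$, the kernel of $D_{(\bu,\mu,\eps)}F$ is the tangent plane of the surface. The kernel of $D_{(\bu,\mu)}F$ is the line in this plane on which $\mathrm{d}\eps=0$. By Lemma~\ref{l:red}, the arc consists of regular solutions, and (i) follows.

\medskip\noindent\textbf{Identifying the two graphs.} By \eqref{e:roots}, the two legs that meet at the corner lie, in the rescaled variables, within $\mathcal{O}(\nu)$ of the solutions at $\nu=0$ with $y=y_-$ and $y=y_+$. For small $\nu_0$, they are thus in the interior of the region where the surface contains all zeros. The same is then true of the continued legs for $\nu\in[\eta,\nu_0]$ and small $\eps$. These provide two distinct roots of \eqref{e:level}, and there are no others. This proves (iii).
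\end{proof}

\subsection{Proof of Theorem~\ref{t:1}}\label{s:3.4}

\paragraph{Existence, convergence, and folds.}

Let $\delta_*=\nu_0^2<\min(\delta,1-\delta)$, with $\nu_0$ small enough for all corners. Let $\Gamma_\eps$ be the union of the continued legs over $I$ and the arcs from Lemma~\ref{l:corner}. By Lemma~\ref{l:corner}(iii), these pieces join smoothly, in the same order as the legs. They do not otherwise meet, because the legs are disjoint over $I$ and the corners are distinct. Thus $\Gamma_\eps$ is a smooth embedded arc of regular solutions that depends smoothly on $\eps$. We obtain $\Gamma_\eps^\delta$ by cutting its first graph at $\mu=\delta$ and its last graph at $\mu=1-\delta$. Statements (ii) and (iii) now follow from Lemmas~\ref{l:legs} and~\ref{l:corner}.

Fix $\eta\in(0,\nu_0)$. For small $\eps$, the part of $\Gamma_\eps^\delta$ with $\eta^2\leq\mu\leq1-\eta^2$ consists of continued legs, which converge uniformly. Each remaining piece lies within $\mathcal{O}(\eta)$ of a corner, as does the corresponding piece of $\Gamma_0^\delta$. Since $\eta$ is arbitrary, $\Gamma_\eps^\delta\to\Gamma_0^\delta$ in $C^0$. In particular, $\Gamma_\eps^\delta\subset\mathcal{U}$ for small $\eps$, which proves (i).

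\paragraph{Uniqueness.}

The difference $r_1-r_N$ is positive on the compact set $\Gamma_0^\delta$. For small $\delta_*$, we therefore have
\begin{equation}\label{e:tube}
r_1-r_N\geq\kappa \quad\mbox{on } \overline{\mathcal{U}}, \qquad\qquad
r_-(\mu)>\delta_* \quad\mbox{and}\quad r_+(\mu')-r_-(\mu)>\delta_* \quad\mbox{for } \mu\in I,\ |\mu'-\mu|\leq\delta_*,
\end{equation}
where $\kappa>0$ is independent of $\delta_*$. The last two inequalities hold because, by \eqref{e:roots}, their left-hand sides are at least a constant times $\sqrt{\delta_*}$.

At the two ends of $\Gamma_\eps$, we have $r_1-r_N=\mathcal{O}(\sqrt{\delta_*})$ for small $\eps$, so these ends lie outside $\mathcal{U}$. As $\Gamma_\eps$ is a compact arc of regular solutions, $\Gamma_\eps\cap\mathcal{U}$ is both open and closed in the set of solutions in $\mathcal{U}$. It remains to show that, for small $\eps$, every solution in $\mathcal{U}$ with $\mu\in I$ lies on $\Gamma_\eps$.

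If not, there is a convergent sequence of counterexamples with $\eps\to0$. Its limiting amplitudes are zeros of $r\lambda(r,\mu)$, and they are within $\delta_*$ of the amplitudes of some point $p^{\ell,\pm}(\mu')$ with $|\mu'-\mu|\leq\delta_*$. By \eqref{e:tube}, they equal $r_+(\mu)$ for $n<\ell$, vanish for $n>\ell$, lie in $\{0,r_\pm(\mu)\}$ for $n=\ell$, and are not all equal. Hence they are the amplitudes of a leg $p^{k,\pm}(\mu)$, and $u_1,\ldots,u_k$ converge to the first $k$ entries of $\bu^{k,\pm}(\mu)$.

For $n>k$, we use downward induction. Suppose that $r_{n+1}=u_{n+1}r_n$ with $u_{n+1}$ bounded, which is true for $n=N$. The real part of \eqref{e:main} then gives
\[
\big(\lambda(r_n,\mu)+\mathcal{O}(\eps)\big)r_n=-\eps r_{n-1}\cos\phi_{n-1}.
\]
The bracket has a negative limit, and $|\phi_{n-1}|<\delta_*<\frac\pi2$. So $r_n=u_nr_{n-1}$ with $0<u_n=\mathcal{O}(\eps)$. Thus all amplitudes are eventually nonzero, and $\bu\to\bu^{k,\pm}(\mu)$. By Lemma~\ref{l:red} and the uniqueness in Lemma~\ref{l:legs}, the sequence eventually lies on a continued leg, which is a contradiction. This proves (iv). \qed

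%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Conclusions and outlook}\label{s:4}

\paragraph{Conclusions.}

In ratio coordinates, the phases enter the amplitude equations only as a smooth correction that vanishes with the coupling. The time-periodic problem is then no harder than the stationary one, and the on-site and off-site cases differ only through the constant $\beta$. The proof also locates the folds. Solving $\nu^qM(\nu)=\eps$ gives, to leading order,
\[
1-\mu\sim\frac{\beta_k\eps}{a_1} \qquad\mbox{and}\qquad \mu\sim\frac{3}{a_0}\left(\frac{b_0A^2\eps^2}{4}\right)^{1/3}
\]
at the right and left corners, respectively.

\paragraph{Open problems.}

We kept $N$ fixed and did not track how $\eps_*$ depends on it. Like \cite{BBS}, we did not follow the branch to the spatially homogeneous states at its two ends. If $\omega=\omega_0(\mu)+\eps\omega_1$, then \eqref{e:phases} still solves the phase equations, now with $w_n=\omega_1(r_n,\mu,\eps)$, $\sin\phi_n=s_n$, and $\rho=\omega_0+\eps\Omega$. This may be a way to decide whether the nonexistence threshold in \cite[Lemma~2.3(ii)]{BBS} is sharp. Finally, the isolas predicted in \cite[Statement~2.2]{BBS} for conservative coupling are not covered here. The phase equations in that case involve sums of cosines instead of differences of sines, and it would be interesting to know whether a similar elimination leads to a proof.

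%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{10}

\bibitem{bergland}
E.~Bergland.
\newblock {\em Multiple Timescales in the Fitzhugh-Nagumo Equation}.
\newblock PhD thesis, Brown University, 2024.

\bibitem{BBS}
E.~Bergland, J.~J. Bramburger, and B.~Sandstede.
\newblock Localized synchronous patterns in weakly coupled bistable oscillator systems.
\newblock {\em Physica D}, 472:134537, 2025.
\newblock Numbering refers to arXiv:2409.07546.

\bibitem{BHL}
J.~J. Bramburger, D.~J. Hill, and D.~J.~B. Lloyd.
\newblock Localized patterns.
\newblock {\em SIAM Review}, 68(2):217--292, 2026.

\bibitem{BS2}
J.~J. Bramburger and B.~Sandstede.
\newblock Localized patterns in planar bistable weakly coupled lattice systems.
\newblock {\em Nonlinearity}, 33:3500, 2020.

\bibitem{BS1}
J.~J. Bramburger and B.~Sandstede.
\newblock Spatially localized structures in lattice dynamical systems.
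\newblock {\em Journal of Nonlinear Science}, 30:603--644, 2020.

\bibitem{EK}
G.~B. Ermentrout and N.~Kopell.
\newblock Frequency plateaus in a chain of weakly coupled oscillators, I.
\newblock {\em SIAM Journal on Mathematical Analysis}, 15(2):215--237, 1984.

\bibitem{MA}
R.~S. MacKay and S.~Aubry.
\newblock Proof of existence of breathers for time-reversible or {H}amiltonian networks of weakly coupled oscillators.
\newblock {\em Nonlinearity}, 7:1623--1643, 1994.

\bibitem{papangelo}
A.~Papangelo, A.~Grolet, L.~Salles, N.~Hoffmann, and M.~Ciavarella.
\newblock Snaking bifurcations in a self-excited oscillator chain with cyclic symmetry.
\newblock {\em Communications in Nonlinear Science and Numerical Simulation}, 44:108--119, 2017.

\bibitem{penati}
T.~Penati, M.~Sansottera, S.~Paleari, V.~Koukouloyannis, and P.~G. Kevrekidis.
\newblock On the nonexistence of degenerate phase-shift discrete solitons in a d{NLS} nonlocal lattice.
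\newblock arXiv:1707.01679, 2017.

\bibitem{TBS}
M.~Tian, J.~J. Bramburger, and B.~Sandstede.
\newblock Snaking bifurcations of localized patterns on ring lattices.
\newblock {\em IMA Journal of Applied Mathematics}, 86:1112--1140, 2021.

\end{thebibliography}

\end{document}
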